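\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Optimal decay rates for discrete velocity kinetic equations with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
We consider nonlinear models of Carleman type with $2d$ velocities on the $d$-dimensional torus. We prove that all bounded non-negative solutions converge to equilibrium in $L^2$ at the rate of the linearized equation. The data may be large and may contain vacuum. Nothing is assumed about the behavior of the interaction rate as the density $\rho$ tends to zero, so $\rho^\alpha$ is allowed for every real $\alpha$. The interaction may also vanish on part of the torus, under a geometric condition which is necessary and sufficient. For interaction rates independent of position we compute the optimal decay rate in every dimension; it depends on the data only through their mass. For all power laws we also prove exponential convergence in $L^\infty$.
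\\

\textbf{R\'esum\'e.}
Pour des mod\`eles non lin\'eaires de type Carleman sur le tore, nous montrons que toute solution positive born\'ee converge vers l'\'equilibre au taux de l'\'equation lin\'earis\'ee, m\^eme en pr\'esence de vide et en toute dimension. Lorsque l'interaction s'annule sur une partie du tore, nous donnons une condition g\'eom\'etrique n\'ecessaire et suffisante.

\tableofcontents

\section{Introduction}
The simplest system treated in this paper is
\begin{equation}\label{1Eq}
\begin{cases}
\partial_t u+c\partial_x u=k(u,v,x)(v-u),\\
\partial_t v-c\partial_x v=k(u,v,x)(u-v),
\end{cases}
\qquad x\in\T=\R/\mathbb Z,\quad t>0.
\end{equation}
Here $u,v\ge0$ are the densities of particles with velocities $\pm c$, and $k\ge 0$ is the rate at which they change direction. For $k=1$ this is the Goldstein--Taylor model \cite{Gol,Tay}, and for $k=u+v$ it is the Carleman model \cite{Car}.

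We work in any dimension $d\ge1$. Let $N=2d$, let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and put $e_{d+i}=-e_i$. The unknown $f=(f_1,\dots,f_N)$ solves
\begin{equation}\label{Eq}
\begin{cases}
\partial_t f_i+c\,e_i\cdot\nabla_x f_i=k(f,x)(\rho-Nf_i),& x\in\T^d,\ t>0,\ 1\le i\le N,\\
f_{|t=0}=f_0,
\end{cases}
\end{equation}
where $\rho=\sum_if_i$. For $d=1$ this is \eqref{1Eq}, and for $d=3$ it is the six-velocity model of \cite{LT,Tosh}. For $h:\T^d\to\R^N$ we write
\[
\bar h=\frac1N\sum_{i}h_i,\qquad \langle h\rangle=\int_{\T^d}\bar h\,dx,\qquad
\|h\|_p^p=\frac1N\sum_i\int_{\T^d}|h_i|^p dx,\qquad \|h\|_\infty=\max_i\|h_i\|_{L^\infty}.
\]
The mean $\langle f\rangle$ is conserved, and $\sum_i\int\varphi(f_i)dx$ is non-increasing for convex $\varphi$. The candidate for the limit of each $f_i$ is therefore the constant $m_\infty=\langle f_0\rangle$. We ask for which $k$ and $f_0$ this limit is reached exponentially fast, and what the true rate is.

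Much is known for linear equations, $k=k(x)$. In one dimension, with $k$ allowed to vanish, algebraic decay was shown in \cite{DS} and exponential decay in \cite{Tran,BS1}; the optimal rate is characterized in \cite{BS1}. Explicit rates, which are sharp for constant $k$, can be found in \cite{AESW}. For linear Boltzmann equations with continuous velocities, exponential decay is governed by a geometric control condition \cite{BS2,HKL}, with quantitative versions in \cite{EM,DHHM}.

For the Carleman model on the torus, Illner and Reed \cite{IR} proved decay like $1/t$ in the uniform norm, and exponential stabilization of perturbations of the equilibrium was obtained in \cite{Duk}. Continuous velocity models with density dependent rates were treated in \cite{EMY,RG}, using two-sided a priori bounds which keep the solution away from vacuum.

The closest work, and the strongest large data result for \eqref{Eq} known to us, is that of Toshpulatov \cite{Tosh}. It proves exponential decay in $L^2$ for bounded data and $d=1,3$ in two situations:
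\begin{itemize}
\item $f_0\ge\delta>0$, and $k$ is bounded above and away from zero when the $f_i$ range over compact subsets of $(0,\infty)$;
\item $f_0\ge0$, and $k$ is locally bounded with $k\ge k_1(x)\rho^\alpha$, where $\alpha\in[0,1]$ and $\operatorname{ess\,inf}k_1>0$.
\end{itemize}
The decay rates in \cite{Tosh} depend on $\|f_0\|_\infty$, and in the first situation also on $\delta$. They are not optimal even for linear equations \cite[Remark 3.5]{Tosh}.

We remove the lower bound on the data together with every condition on $k$ near vacuum. We replace $\operatorname{ess\,inf}k_1>0$ by a necessary and sufficient geometric condition. Most importantly, we obtain the optimal rate for large data, with no loss in the exponent. For example, every bounded solution of the Carleman model with $m_\infty\ne\pi c$ satisfies
\[
\|f(t)-m_\infty\|_2\le\Lambda e^{-\mu t}\|f_0-m_\infty\|_2,\qquad \mu=2m_\infty-2\sqrt{(m_\infty^2-\pi^2c^2)_+},
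\]
and $\mu$ cannot be increased.

The proofs are based on the truncation $\max(f_i,m_\infty/2)$, which evolves only where $k$ is under control. We compare it with free transport, following Haraux's observability method \cite{Har}, which was applied to kinetic equations in \cite{Tran}; see also \cite{DHHM,RG}. The idea of improving a first decay estimate by linearization is well known for the Boltzmann equation \cite{Mou}. The obstacle here is that \eqref{Eq} has no smoothing effect, so a solution close to $m_\infty$ in $L^2$ may still have vacuum regions, where $k$ is arbitrary. We show that large deviations from $m_\infty$ decay faster than any exponential. To do so we run an iteration in the spirit of Moser \cite{Mos}, with the Loomis--Whitney inequality in space-time in place of the Sobolev inequality. For $d=1$ that inequality is the familiar estimate for the product of two transversal waves \cite{Tar}.

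Section 2 contains the statements. Section 3 proves exponential decay and the necessity of the geometric condition. The optimal rate is obtained in Section 4 and uniform convergence in Section 5. Section 6 lists what remains open.

\section{Main results}
We begin with the solutions and interaction rates to be considered. The function $k\ge0$ is Borel measurable and is defined for $f\in[0,\infty)^N\setminus\{0\}$ and $x\in\T^d$. We put $Q_i=k(f,x)(\rho-Nf_i)$, with $Q_i=0$ where $\rho=0$.

\begin{definition}
A \emph{weak solution} is a function $f\ge0$ which satisfies \eqref{Eq} in the sense of distributions, with $f\in L^\infty((0,T)\times\T^d)$ and $Q_i\in L^1((0,T)\times\T^d)$ for all $T>0$. For $0<m_\infty\le M$, we denote by $\mathcal S=\mathcal S(m_\infty,M)$ the set of weak solutions with $0\le f_0\le M$ and $\langle f_0\rangle=m_\infty$.
\end{definition}

\begin{definition}
Let $a:\T^d\to[0,1]$ be measurable. The rate $k$ is \emph{admissible with weight $a$} if for all $0<r_1<r_2$ there are $0<\kappa_-\le\kappa_+$ such that
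\begin{equation}\label{adm}
\kappa_-a(x)\le k(f,x)\le\kappa_+\qquad\text{whenever } r_1\le\rho\le r_2 .
\end{equation}
\end{definition}

Thus $a(x)\rho^\alpha$ is admissible for every $\alpha\in\R$, and so are $e^{1/\rho}$ and $e^{-1/\rho}$. Some positivity of $k$ on all of $\{\rho>0\}$ is needed. For instance, $k=uv$ falls under the first situation of \cite{Tosh} when the data are bounded below, but it admits the solutions $(u_0(x-ct),0)$ of \eqref{1Eq}.

\begin{definition}
The weight $a$ satisfies the \emph{geometric condition} if the following hold.
\begin{itemize}
\item[(G1)] There is $a_0\in(0,1]$ such that $\int_0^1a(x+se_i)ds\ge a_0$ for a.e.\ $x$ and all $i$.
\item[(G2)] Let $\omega=\{a>0\}$, and let $E_1,\dots,E_d\subset\T^d$ be measurable sets, with $E_i$ invariant under translations in the direction $e_i$. If the sets $E_i\cap\omega$ coincide up to null sets, then their measure is $0$ or $|\omega|$.
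\end{itemize}
\end{definition}

For $d=1$ this only says that $\int_\T a\,dx>0$. For $d=2$ the indicator function of $[0,\frac12)^2\cup[\frac12,1)^2$ satisfies (G1) but not (G2). The two conditions are discrete velocity analogues of the control condition in \cite{BS2} and of the condition on equivalence classes in \cite{HKL}.

From now on $\kappa_\pm$ denote the constants in \eqref{adm} for $r_1=m_\infty/2$ and $r_2=NM$. Other constants may depend on $d,c,k,a,m_\infty,M$ and on the exponents in the statement. They never depend on the solution $f\in\mathcal S$, and in particular not on $\operatorname{ess\,inf}f_0$.

\begin{theorem}\label{main}
Let $k$ be admissible with a weight $a$ satisfying the geometric condition. Then every $f\in\mathcal S$ satisfies
\[
\|f(t)-m_\infty\|_2\le2e^{-\lambda t}\|f_0-m_\infty\|_2\quad(t\ge0),\qquad
\lambda=\frac{c}{8C_a}\left(\frac{c}{N\kappa_-}+\frac{N\kappa_+}{c}\right)^{-1}.
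\]
The constant $C_a$, given in Lemma \ref{obs}, depends only on $a$ and $d$. For $a\equiv1$ it equals $d+1$.
\end{theorem}

This contains the decay statements of \cite[Theorems 2.3, 2.4, 2.6, 2.7]{Tosh}. In the second situation described in the introduction, $k$ is admissible with $a\equiv1$. In the first, $f$ stays in $[\delta,M]^N$, and $k$ can be modified outside this cube so that it becomes admissible. The geometric condition cannot be weakened.

\begin{theorem}\label{nec}
Let $k=a(x)k_0(f)$, with $k_0$ positive and locally Lipschitz on $\{\rho>0\}$, and let $M>m_\infty$. If (G1) or (G2) fails, then for every $t>0$
\[
\sup_{f\in\mathcal S,\ f_0\ne m_\infty}\frac{\|f(t)-m_\infty\|_2}{\|f_0-m_\infty\|_2}=1 .
\]
\end{theorem}

We turn to the optimal rate. Put $k_\infty(x)=k(m_\infty,\dots,m_\infty,x)$, and let $S(t)$ be the semigroup of the linearized equation
\[
\partial_th_i+c\,e_i\cdot\nabla_xh_i=Nk_\infty(x)(\bar h-h_i).
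\]
We assume that $k$ is H\"older continuous at the equilibrium. That is, for some $L>0$ and $\theta\in(0,1]$,
\begin{equation}\label{Hol}
|k(f,x)-k_\infty(x)|\le L\max_i|f_i-m_\infty|^\theta\qquad\text{for all $x$ and all $f$ near }(m_\infty,\dots,m_\infty).
\end{equation}

\begin{theorem}\label{opt}
Let $k$ be as in Theorem \ref{main} and satisfy \eqref{Hol}. Let $w(t)=(1+t)^ne^{-\mu t}$ with $\mu>0$ and $n\ge0$. Suppose that, for some $C>0$,
\begin{equation}\label{lin}
\|S(t)h\|_2\le Cw(t)\|h\|_2\qquad\text{for all $t\ge0$ and all $h\in L^2$ with }\langle h\rangle=0 .
\end{equation}
Then there is $\Lambda>0$ such that, for all $f\in\mathcal S$ and $t\ge0$,
\begin{align}
\|f(t)-m_\infty\|_2&\le\Lambda w(t)\|f_0-m_\infty\|_2,\label{opt1}\\
\|f(t)-m_\infty-S(t)(f_0-m_\infty)\|_2&\le\Lambda\|f_0-m_\infty\|_\infty^{\theta/2}\,w(t)\|f_0-m_\infty\|_2.\label{opt2}
\end{align}
\end{theorem}

Theorem \ref{main}, applied to the rate $k_\infty$, shows that \eqref{lin} holds for some $\mu>0$. Suppose that $M>m_\infty$ and that $k$ is Lipschitz in $f$ near the equilibrium, uniformly in $x$. Then solutions with data $m_\infty+\varepsilon h$ exist for bounded $h$ and small $\varepsilon$. Letting $\varepsilon\to0$ in \eqref{opt2}, we see that every estimate of the form \eqref{opt1} implies \eqref{lin} with the same $w$. So \emph{the nonlinear equation with large data and its linearization obey exactly the same decay estimates.} When $k_\infty$ is constant, we find the best one.

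\begin{theorem}\label{expl}
Let $k$ be as in Theorem \ref{opt}, and let $k_\infty$ be constant.
\begin{itemize}
\item[(i)] For $d=1$, let $\mu=k_\infty-\sqrt{(k_\infty^2-4\pi^2c^2)_+}$. Let $n=1$ if $k_\infty=2\pi c$, and $n=0$ otherwise.
\item[(ii)] For $d\ge2$, let $n=0$, and let $\mu$ be the unique root in $(0,2k_\infty)$ of
\begin{equation}\label{cubic}
\mu\big((2dk_\infty-\mu)^2+4\pi^2c^2\big)=8\pi^2c^2k_\infty .
\end{equation}
\end{itemize}
Then \eqref{opt1} holds. If $k$ is Lipschitz in $f$ near the equilibrium, uniformly in $x$, there are non-constant smooth data of mean $m_\infty$ for which $\|f(t)-m_\infty\|_2\ge\Lambda^{-1}w(t)\|f_0-m_\infty\|_2$ for all $t\ge0$.
\end{theorem}

For $k=\rho^\alpha$ we have $k_\infty=(2dm_\infty)^\alpha$. The linear rate in (i) is known, see \cite{AESW}. Our last result concerns the uniform norm.

\begin{theorem}\label{unif}
Let $k$ be as in Theorem \ref{main}, and assume one of the following for $0<\rho\le1$:
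\begin{itemize}
\item[(a)] $k\le B\rho^{-1}$ for some $B>0$;
\item[(b)] $a\equiv1$ and $B^{-1}\rho^{-1}\le k\le B\rho^{-\nu}$ for some $B,\nu\ge1$.
\end{itemize}
Then there are $\Lambda,\lambda'>0$ such that, for all $f\in\mathcal S$ and $t\ge0$,
\[
\|f(t)-m_\infty\|_\infty\le\Lambda e^{-\lambda't}\|f_0-m_\infty\|_\infty .
\]
In the setting of Theorem \ref{expl} one can take $\lambda'=\mu$ if $d\ge2$ or $k_\infty>2\pi c$, and any $\lambda'<\mu$ otherwise.
\end{theorem}

In particular, for $k=\rho^\alpha$ with any $\alpha\in\R$, vacuum disappears after a time which depends on the data only through $m_\infty$ and $M$.

\begin{Remark}[Existence]\label{exist}
The estimates above hold for every weak solution, and uniqueness is not used. A global solution exists, by Picard iteration and the maximum principle, when $Q$ is locally Lipschitz in $f$ on $[0,\infty)^N$, uniformly in $x$. The same holds for $f_0\ge\delta>0$ when $Q$ is locally Lipschitz on $\{\rho>0\}$; see also \cite{LT}. For $k=a(x)\rho^\alpha$ this covers $\alpha\ge0$ with vacuum, and all $\alpha$ without vacuum.

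For $-1\le\alpha<0$, $Q$ is bounded on bounded sets, and $\partial Q_i/\partial f_j=a\rho^{\alpha-1}((1+\alpha)\rho-\alpha Nf_i)\ge0$ for $j\ne i$. The solutions with data $f_0+\delta$ therefore decrease to a limit $f$ as $\delta\downarrow0$. This limit is a weak solution, because $Q_i$ converges pointwise on $\{\rho>0\}$ and $(\partial_t+ce_i\cdot\nabla_x)f_i=0$ a.e.\ on $\{f_i=0\}$.

For $\alpha<-1$ we do not prove existence for data with vacuum. There our estimates apply to any weak solution. By lower semicontinuity, the decay estimates also apply to any weak limit of the solutions with data $(1-\delta)f_0+\delta m_\infty$.
\end{Remark}

\begin{Remark}[The bound $M$ cannot be dropped]\label{remM}
Let $k=\rho^\alpha$ with $\alpha<0$. Then $(\partial_t+ce_1\cdot\nabla_x)f_1^{|\alpha|}\ge-N|\alpha|$. Take $f_{0,1}=m_\infty/2+R\one_E$ with $R|E|=Nm_\infty/2$, and $f_{0,i}=m_\infty/2$ for $i\ne1$. For $x\in E$ and large $R$ we get $f_1(t,x+cte_1)\ge(R^{|\alpha|}-N|\alpha|t)^{1/|\alpha|}$. Hence, for each fixed $t$, $\|f(t)-m_\infty\|_2/\|f_0-m_\infty\|_2\to1$ as $R\to\infty$. So $\Lambda$ in \eqref{opt1} has to depend on $M$ in general, although $\mu$ does not.
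\end{Remark}

\section{Exponential decay}
In all proofs we take $c=1$, which amounts to replacing $t$ by $ct$ and $k$ by $k/c$. We write
\[
m=m_\infty,\qquad g=f-m,\qquad \sigma=Nk(f,x),\qquad\sigma_\pm=N\kappa_\pm,\qquad D_i=\partial_t+e_i\cdot\nabla_x,
\]
with $\sigma=0$ where $\rho=0$. Equation \eqref{Eq} becomes $D_ig_i=\sigma(\bar g-g_i)=Q_i$. For $h\in\R^N$ put
\[
\Var h=\frac1N\sum_i(h_i-\bar h)^2=\frac1{2N^2}\sum_{i,j}(h_i-h_j)^2 .
\]

\subsection{Lyapunov functionals and observability}
Since $Q_i$ is integrable, $t\mapsto g_i(t,x+te_i)$ is absolutely continuous for a.e.\ $x$, with derivative $Q_i$. Thus $g$ is continuous in time with values in $L^1$, and the chain rule holds for $D_i$. For convex $\varphi\in C^1$ it gives
\begin{equation}\label{ent}
\frac{d}{dt}\frac1N\sum_i\int_{\T^d}\varphi(g_i)dx=-\int_{\T^d}\frac{\sigma}{2N^2}\sum_{i,j}(g_i-g_j)\big(\varphi'(g_i)-\varphi'(g_j)\big)dx\le0 .
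\end{equation}
Hence $\langle g(t)\rangle=0$, and $\|g(t)\|_p$ is non-increasing for $2\le p\le\infty$. Taking for $\varphi$ the squared distance to an interval, we see that $f$ stays in any interval containing the values of $f_0$. In particular $\mathcal S$ is invariant under forward time shifts, and
\begin{equation}\label{sig}
\sigma_-a\le\sigma\le\sigma_+\qquad\text{on }\{\rho\ge m/2\}.
\end{equation}

We use the truncation $G_i=\max(g_i,-m/2)$. It satisfies
\begin{equation}\label{DG}
D_iG_i=\one_{\{f_i>m/2\}}\,\sigma(\bar g-g_i),
\end{equation}
an equation in which $\sigma$ appears only where \eqref{sig} holds. The truncation still controls the whole solution.

\begin{lemma}\label{trunc}
For every $t\ge0$ we have $\|g\|_2\le2\|G-\langle G\rangle\|_2$.
\end{lemma}
\begin{proof}
We have $G\ge g$, so $\langle G\rangle\ge0$. Where $G_i\ne g_i$, we have $G_i=-m/2$ and $g_i\ge-m$. So $0\le G_i-g_i\le|G_i-\langle G\rangle|$ everywhere. Now write $g=(G-\langle G\rangle)-\big((G-g)-\langle G-g\rangle\big)$, and recall that subtracting the mean does not increase the $L^2$ norm.
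\end{proof}

Let $\|\cdot\|_a$ be the norm of $L^2(\T^d,a\,dx)$. Under (G1), the formula
\[
\pi_i\psi(x)=\int_0^1(a\psi)(x+se_i)ds\Big/\int_0^1a(x+se_i)ds,\qquad1\le i\le d,
\]
defines the orthogonal projection in this space onto the functions independent of $x_i$. The next proof is a compactness argument familiar from the theory of the Gibbs sampler \cite{LWK}.

\begin{lemma}\label{gap}
Under the geometric condition there is $\gamma>0$ such that
\[
\gamma\min_{b\in\R}\|\psi-b\|_a^2\le\sum_{i=1}^d\|\psi-\pi_i\psi\|_a^2\qquad\text{for all }\psi\in L^2(\T^d,a\,dx).
\]
If $d=1$ or $a\equiv1$, one can take $\gamma=1$.
\end{lemma}
\begin{proof}
The last claim is trivial for $d=1$, and follows from Fourier series for $a\equiv1$. In general, $\pi=\pi_1\cdots\pi_d$ is an integral operator on $L^2(a\,dx)$ with kernel bounded by $a_0^{-d}$. So it is compact. Telescoping gives $\|\psi-\pi\psi\|_a\le\sum_i\|\psi-\pi_i\psi\|_a$.

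If the inequality fails, there are unit vectors $\psi_l$, orthogonal to the constants, with $\psi_l-\pi_i\psi_l\to0$ for all $i$. Then $\psi_l-\pi\psi_l\to0$, so a subsequence converges to some $\psi$. This limit is not constant on $\omega$, and $\psi=\pi_i\psi$ a.e.\ on $\omega$ for all $i$. For a suitable $b$, the sets $E_i=\{\pi_i\psi>b\}$ contradict (G2).
\end{proof}

\begin{lemma}\label{obs}
Assume the geometric condition, and put $C_a=\max\{2a_0^{-3},(1+d/\gamma)a_0^{-1}\}$. Let $h\in L^2(\T^d)^N$ and $H_i(t,x)=h_i(x-te_i)$. Then
\[
\|h-\langle h\rangle\|_2^2\le C_a\int_0^1\!\!\int_{\T^d}a\Var H\,dxdt .
\]
\end{lemma}
\begin{proof}
Write $h_i=\psi_i+\tilde h_i$, where $\psi_i(x)=\int_0^1h_i(x+se_i)ds$. Then $H=\psi+\tilde H$, where $\tilde H_i=\tilde h_i(x-te_i)$ has zero average in time. Hence
\begin{equation}\label{split}
\int_0^1\Var H\,dt=\Var\psi+\int_0^1\Var\tilde H\,dt .
\end{equation}

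Fix $i\le d$ and a line in the direction $e_i$, with coordinate $y\in\T$. Let $A=\int a\,dy\in[a_0,1]$. Let $\alpha_l$ and $\beta_l$, $l\ne0$, be the Fourier coefficients of $\tilde h_i$ and $\tilde h_{d+i}$ on this line. Parseval's identity in $t$ gives, for some phases $\phi_l$,
\[
\int_0^1(\tilde H_i-\tilde H_{d+i})^2dt=\sum_{l\ne0}\Big(|\alpha_l|^2+|\beta_{-l}|^2-2|\alpha_l||\beta_{-l}|\cos(4\pi ly+\phi_l)\Big).
\]
Since $0\le a\le1$, rearrangement and the product formula for the sine give
\[
\int_\T a\cos(4\pi ly+\phi_l)dy\le\int_{-A/2}^{A/2}\cos(2\pi y)dy=\frac{\sin\pi A}{\pi}\le A-A^3 .
\]
So $\iint a(\tilde H_i-\tilde H_{d+i})^2dydt\ge a_0^3\int(\tilde h_i^2+\tilde h_{d+i}^2)dy$. As $\Var\tilde H\ge\frac1{2N}\sum_{i\le d}(\tilde H_i-\tilde H_{d+i})^2$, we obtain
\begin{equation}\label{osc}
\|\tilde h\|_2^2\le2a_0^{-3}\int_0^1\!\!\int_{\T^d}a\Var\tilde H\,dxdt .
\end{equation}

Next, $\psi_i$ and $\psi_{d+i}$ do not depend on $x_i$. By Lemma \ref{gap} there is $b\in\R$ with
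\[
\gamma\|\bar\psi-b\|_a^2\le\frac12\sum_{i=1}^N\|\bar\psi-\psi_i\|_a^2=d\int_{\T^d} a\Var\psi\,dx .
\]
Using (G1), we deduce
\[
a_0\|\psi-b\|_2^2\le\frac1N\sum_i\|\psi_i-b\|_a^2=\int_{\T^d} a\Var\psi\,dx+\|\bar\psi-b\|_a^2\le\Big(1+\frac d\gamma\Big)\int_{\T^d} a\Var\psi\,dx .
\]
Combine this with \eqref{split}, \eqref{osc} and $\|h-\langle h\rangle\|_2^2\le\|h-b\|_2^2=\|\psi-b\|_2^2+\|\tilde h\|_2^2$.
\end{proof}

\subsection{Proofs}
\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $I=\int_0^1\int\sigma\Var g\,dxdt$. By \eqref{ent}, $\|g(1)\|_2^2=\|g(0)\|_2^2-2I$. Put $H_i(t,x)=G_i(0,x-te_i)$. By \eqref{sig} and \eqref{DG} we have $|D_iG_i|^2\le\sigma_+\sigma(\bar g-g_i)^2$. Integrating along characteristics gives
\[
\|G(t)-H(t)\|_2^2\le\sigma_+I\qquad(0\le t\le1).
\]
Moreover $a\Var G\le\sigma_-^{-1}\sigma\Var g$ everywhere. On $\{\rho\ge m/2\}$ this follows from \eqref{sig} and $|G_i-G_j|\le|g_i-g_j|$. Elsewhere all $G_i$ equal $-m/2$, so the left side vanishes. The triangle inequality now yields
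\[
\int_0^1\!\!\int_{\T^d}a\Var H\,dxdt\le\big(\sigma_-^{-1/2}+\sigma_+^{1/2}\big)^2I\le2(\sigma_-^{-1}+\sigma_+)I .
\]
By Lemmas \ref{trunc} and \ref{obs}, $\|g(0)\|_2^2\le8C_a(\sigma_-^{-1}+\sigma_+)I=I/\lambda$. Thus $\|g(1)\|_2\le e^{-\lambda}\|g(0)\|_2$. Iterating and using monotonicity, we get $\|g(t)\|_2\le e^{\lambda}e^{-\lambda t}\|g(0)\|_2$. Finally, $\lambda\le1/32$, so $e^\lambda\le2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{nec}}]
The supremum is at most $1$ by \eqref{ent}. Let $0<\varepsilon<\min(m/2,M-m)$.

Suppose that (G1) fails for an index $i\le d$. Then $E=\{x:\int_0^1a(x+se_i)ds\le\eta\}$ has positive measure for every $\eta>0$. Take $g_i(0)=-g_{d+i}(0)=\varepsilon\one_E$, and let the other components vanish. The solution exists by Remark \ref{exist}. It satisfies $|g_j|\le\varepsilon$, and hence $|D_jg_j|\le C\varepsilon a$. For $x\in E$ and $j\in\{i,d+i\}$ we get $|g_j(t,x+te_j)|\ge\varepsilon(1-C\eta(1+t))$. Now let $\eta\to0$.

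Suppose that (G2) fails for the sets $E_1,\dots,E_d$. Put $g_i=g_{d+i}=\varepsilon(\one_{E_i}-b)$, with $b\in[0,1]$ chosen so that $\langle g\rangle=0$. All components agree a.e.\ on $\omega$, and $k=0$ outside $\omega$. So $m+g$ is a non-constant stationary solution.
\end{proof}

\section{Optimal rate}
In this section and the next, $k$ satisfies the assumptions of Theorem \ref{main} and $f\in\mathcal S$. We write
\[
z=\max_i|g_i|,\qquad\zeta=\min_i|g_i|,\qquad b_i=(1,e_i)\in\R^{1+d}.
\]

\subsection{Lyapunov functionals of high order}
We need the functional form of the Loomis--Whitney inequality \cite[Lemma 9.4]{Bre}. It states that $\int_{\R^{d+1}}\prod_{i=1}^{d+1}\phi_i\le\prod_i\|\phi_i\|_{L^d(\R^d)}$ if each $\phi_i\ge0$ is independent of the $i$-th coordinate.

\begin{lemma}\label{LW}
For $T>0$ and non-negative $\Phi_1,\dots,\Phi_N\in L^1(\T^d)$,
\[
\int_0^T\!\!\int_{\T^d}\min_i\Phi_i(x-te_i)^{1+1/d}dxdt\le C_T\max_i\|\Phi_i\|_{L^1}^{1+1/d}.
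\]
\end{lemma}
\begin{proof}
The integrand is at most $\prod_{i=1}^{d+1}\Phi_i(x-te_i)^{1/d}$. Extend the $\Phi_i$ periodically, and then set them to zero outside $[-T,1+T]^d$. The vectors $b_1,\dots,b_{d+1}$ form a basis of $\R^{1+d}$. In the corresponding coordinates the $i$-th factor does not depend on the $i$-th coordinate, so the Loomis--Whitney inequality applies.
\end{proof}

Put $Y_p(t)=\|g(t)\|_p^p$. The next lemma is the main step. Where the $|g_i|$ are of different sizes, $Y_p$ is dissipated at a rate proportional to $p$. Where they are comparable, Lemma \ref{LW} gains integrability.

\begin{lemma}\label{step}
Let $q\ge2$ and $p=(1+1/d)q$. There are $C_0$, independent of $p$, and $C_p$ such that
\[
Y_p(t+1)\le\frac{C_0}{p}Y_p(t)+C_pY_q(t)^{1+1/d}\qquad(t\ge0).
\]
\end{lemma}
\begin{proof}
We may take $t=0$. This time we truncate closer to vacuum, and set $U_i=\max(g_i,m/p-m)$. Then $|U_i|\le|g_i|$ and $|g_i|^p\le(1-1/p)^{-p}|U_i|^p\le4|U_i|^p$. Let $\sigma'=\sigma\one_{\{\rho>m/p\}}$. By \eqref{adm}, $\sigma'\le\sigma_p$ for some constant $\sigma_p$. We have $D_iU_i=\one_{\{f_i>m/p\}}\sigma(\bar g-g_i)$. By the convexity of $|\cdot|^p$,
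\begin{equation}\label{DU}
|D_iU_i|\le2\sigma_pz,\qquad D_i|U_i|^p\le\one_{\{f_i>m/p\}}\sigma\big(|\bar g|^p-|g_i|^p\big)\le\sigma'z^p .
\end{equation}
Hence, for a.e.\ $x$ and a.e.\ $s\in[0,1]$,
\[
|U_i(1,x+e_i)|^p\le z^p(s,x+se_i)+\int_0^1(\sigma'z^p)(\tau,x+\tau e_i)d\tau .
\]
Average in $s$ with the weight $a(x+se_i)$, use (G1), and integrate in $x$. This gives
\begin{equation}\label{Yp}
Y_p(1)\le4\int_0^1\!\!\int_{\T^d}\Big(\frac a{a_0}+\sigma'\Big)z^p\,dxdt .
\end{equation}

Consider first the set $\{\zeta<z/4\}$. On this set $\rho\ge m/2$, since otherwise all $|g_i|$ would lie in $(m/2,m]$. So $\sigma\ge\sigma_-a$ there. Let $\varphi=|\cdot|^p$, and choose $i,j$ with $|g_i|=z$ and $|g_j|=\zeta$. Then
\[
(g_i-g_j)\big(\varphi'(g_i)-\varphi'(g_j)\big)\ge\tfrac34z\cdot\tfrac34pz^{p-1}\ge\tfrac p2z^p .
\]
The dissipation density in \eqref{ent} is therefore at least $p\sigma z^p/(2N^2)$. The total dissipation is at most $Y_p(0)$. So this set contributes at most $C_0Y_p(0)/p$ to \eqref{Yp}, where $C_0=8N^2(1+1/(a_0\sigma_-))$.

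On $\{\zeta\ge z/4\}$ the integrand in \eqref{Yp} is at most $C_p\min_i|U_i|^p$. By \eqref{DU}, for $t\le1$ we have $|U_i(t,x)|^q\le\Phi_i(x-te_i)$, where
\[
\Phi_i(y)=\Big(|g_i(0,y)|+2\sigma_p\int_0^1z(s,y+se_i)ds\Big)^q .
\]
Since $Y_q$ is non-increasing, $\|\Phi_i\|_{L^1}\le C_pY_q(0)$. By Lemma \ref{LW}, this set contributes at most $C_pY_q(0)^{1+1/d}$.
\end{proof}

\begin{lemma}\label{super}
For every $r>0$ there are $p\ge3$ and $C>0$ such that $Y_p(t)\le Ce^{-rt}Y_2(0)$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Since $|g_i|\le M$, an estimate of this form for one exponent implies the same estimate for all larger exponents. By Theorem \ref{main} the claim holds for $r=2\lambda$. It therefore suffices to pass from $r$ to $r'=(1+1/d)r$.

Suppose that $Y_q(t)\le Ce^{-rt}Y_2(0)$. Increase $q$ until $p=(1+1/d)q$ satisfies $C_0/p\le e^{-r'}/2$. Lemma \ref{step} and $Y_2(0)\le M^2$ give, for all integers $l\ge0$,
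\[
e^{r'(l+1)}Y_p(l+1)\le\tfrac12e^{r'l}Y_p(l)+CY_2(0).
\]
Since $Y_p(0)\le CY_2(0)$, we get $e^{r'l}Y_p(l)\le CY_2(0)$. The monotonicity of $Y_p$ extends this to all times.
\end{proof}

\subsection{Proofs}
\begin{proof}[\textbf{Proof of Theorem \ref{opt}}]
Define $R$ by
\[
D_iG_i=Nk_\infty(x)(\bar G-G_i)+R_i .
\]
Fix $\eta\in(0,m/2)$ such that \eqref{Hol} holds for $z\le\eta$. Where $z\le\eta$ we have $G=g$ and $R_i=(\sigma-Nk_\infty)(\bar g-g_i)$. Where $z>\eta$, \eqref{sig} and \eqref{DG} give $|R_i|\le4\sigma_+z$. In both cases $|R_i|\le Cz^{1+\theta}$. Since $z\le\|g(0)\|_\infty$, it follows that
\[
|R_i|^2\le C\|g(0)\|_\infty^\theta\,z^{2+\theta}.
\]
Take $p$ from Lemma \ref{super} with $r=2\mu+2$. Distinguishing the cases $z\le e^{-t/p}$ and $z>e^{-t/p}$, we find $z^{2+\theta}\le e^{-\theta t/p}z^2+e^tz^p$. With $\beta=\theta/(2p)$ this yields
\begin{equation}\label{R}
\|R(t)\|_2\le C\|g(0)\|_\infty^{\theta/2}\,e^{-\beta t}\big(\|g(t)\|_2+e^{-\mu t}\|g(0)\|_2\big).
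\end{equation}

The semigroup $S(t)$ preserves constants and means. So Duhamel's formula gives
\begin{equation}\label{Duh}
G(t)-\langle G(t)\rangle=S(t)\big(G(0)-\langle G(0)\rangle\big)+\int_0^tS(t-s)\big(R(s)-\langle R(s)\rangle\big)ds .
\end{equation}
Put $Z(t)=\|g(t)\|_2/w(t)$, and note that $w(t-s)\le w(t)e^{\mu s}$. Lemma \ref{trunc}, \eqref{lin}, \eqref{R} and $\|g(0)\|_\infty\le M$ imply
\[
Z(t)\le C\|g(0)\|_2+C\int_0^te^{-\beta s}(1+s)^nZ(s)ds .
\]
The kernel is integrable on $(0,\infty)$, so Gr\"onwall's lemma gives \eqref{opt1}.

If $\|g(0)\|_\infty>m/2$, then \eqref{opt2} follows from \eqref{opt1} and \eqref{lin}. Otherwise $G=g$ for all times. Inserting \eqref{opt1} into \eqref{R}, we then bound the integral in \eqref{Duh} by $C\|g(0)\|_\infty^{\theta/2}w(t)\|g(0)\|_2$. This is \eqref{opt2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{expl}}]
In this proof $\sigma=Nk_\infty$. For $d\ge2$, equation \eqref{cubic} reads $\mu(\sigma-\mu)^2/(\sigma/d-\mu)=4\pi^2$. On $(0,\sigma/d)$ the left side increases from $0$ to $\infty$, because its logarithmic derivative $\frac1\mu-\frac2{\sigma-\mu}+\frac1{\sigma/d-\mu}$ is positive. So $\mu$ is well defined. Put
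\[
s=\sigma-\mu,\qquad\chi=\frac{s\sigma}{d}\Big(\frac{d-1}{s^2}+\frac1{s^2+4\pi^2}\Big).
\]
The equation $\chi=1$ is equivalent to \eqref{cubic}. By the definition of $\mu$, one of three cases occurs:
\begin{itemize}
\item[(I)] $d\ge2$, or $d=1$ and $k_\infty>2\pi$. Then $2s>\sigma$ and $\chi=1$.
\item[(II)] $d=1$ and $k_\infty<2\pi$. Then $2s=\sigma$ and $\chi<1$.
\item[(III)] $d=1$ and $k_\infty=2\pi$. Then $2s=\sigma$ and $\chi=1$.
\end{itemize}

We prove \eqref{lin} for each Fourier mode $\xi\in2\pi\mathbb Z^d$, with constants independent of $\xi$. For data of zero mean, the mode $\xi=0$ decays like $e^{-\sigma t}$. Let $\xi\ne0$, and let $\hat h(t)$ be the corresponding coefficient of $S(t)h$. Define $y,v\in\mathbb C^d$ by
\[
y_j=e^{\mu t}(\hat h_j+\hat h_{d+j}),\qquad v_j=\ii e^{\mu t}(\hat h_j-\hat h_{d+j}).
\]
Let $X=\operatorname{diag}(\xi_1,\dots,\xi_d)$, and let $\Pi$ be the orthogonal projection onto $(1,\dots,1)$. Then
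\begin{equation}\label{sys}
\dot y=-Xv+(\sigma\Pi-s)y,\qquad\dot v=Xy-sv .
\end{equation}
Eliminating $v$, we obtain
\begin{equation}\label{osc2}
\ddot y+\mathsf B\dot y+\mathsf Ky=0,\qquad \mathsf B=2s-\sigma\Pi\ge2s-\sigma,\qquad\mathsf K=X^2+s^2-s\sigma\Pi .
\end{equation}
At least one $|\xi_j|$ is at least $2\pi$. So the Cauchy--Schwarz inequality gives
\[
s\sigma(\Pi y,y)\le\frac{s\sigma}d\sum_j\frac1{s^2+\xi_j^2}\,\big((X^2+s^2)y,y\big)\le\chi\big((X^2+s^2)y,y\big).
\]
Hence $\mathsf K\ge(1-\chi)(X^2+s^2)\ge0$. The energy $\mathcal E=|\dot y|^2+(\mathsf Ky,y)$ satisfies $\dot{\mathcal E}=-2(\mathsf B\dot y,\dot y)\le0$.

Let $\mathcal N=|y|+|v|+|Xy|+|Xv|$, so that $\mathcal E(0)\le C\mathcal N(0)^2$. We claim that $|y(t)|\le C(1+t)^n\mathcal N(0)$. In case (II) this follows from the coercivity of $\mathsf K$, and in case (III) from $|\dot y|^2\le\mathcal E(0)$. In case (I) we have $\int_0^\infty|\dot y|^2dt\le C\mathcal E(0)$ and
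\[
\frac d{dt}\Big(\operatorname{Re}(\dot y,y)+\tfrac12(\mathsf By,y)\Big)=|\dot y|^2-(\mathsf Ky,y)\le|\dot y|^2 .
\]
Thus $\frac{2s-\sigma}2|y|^2\le C\mathcal N(0)^2+|\dot y||y|$, and the claim follows. Next, $|Xy|^2\le\mathcal E+C|y|^2$. By \eqref{sys}, $|Xv|\le|\dot y|+C|y|$ and $|v(t)|\le|v(0)|+s^{-1}\sup_{[0,t]}|Xy|$. Altogether,
\[
\mathcal N(t)\le C(1+t)^n\mathcal N(0).
\]

Let $\mathsf A$ be the matrix of \eqref{sys}. It is the sum of the skew-adjoint map $(y,v)\mapsto(-Xv,Xy)$ and a matrix of norm at most $\sigma$. So $2\sigma-\mathsf A$ is invertible, and $\mathcal N$ is equivalent to $|(2\sigma-\mathsf A)(y,v)|$, uniformly in $\xi$. Since $2\sigma-\mathsf A$ commutes with $e^{t\mathsf A}$, we conclude that $|e^{t\mathsf A}|\le C(1+t)^n$. Parseval's identity gives \eqref{lin}, and Theorem \ref{opt} gives \eqref{opt1}.

For the lower bound take $\xi=2\pi e_1$. In case (I), the vector $y_j=1/(s^2+\xi_j^2)$ lies in the kernel of $\mathsf K$, and $(y,Xy/s)$ is a stationary solution of \eqref{sys}. For $d=1$, every solution of \eqref{osc2} comes from a solution of \eqref{sys}, and $|y|+|\dot y|\le C|(y,v)|$. We take $y=\cos(\sqrt{\mathsf K}\,t)$ in case (II), and $y=t$ in case (III). In each case $h=\operatorname{Re}(\hat h(0)e^{2\pi\ii x_1})$ is smooth, has zero mean, and satisfies $\|S(t)h\|_2\ge C^{-1}w(t)\|h\|_2$. By \eqref{opt2}, the solution with data $m+\varepsilon h$ satisfies the claimed lower bound for small $\varepsilon>0$.
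\end{proof}

\section{Uniform convergence}
\subsection{Estimates on planes}
Discrete velocities give no averaging effect in the usual sense. Instead, we pass from integrals over space-time to pointwise bounds by descending through planes of decreasing dimension.

Call $W\subset\{1,\dots,N\}$ a \emph{flat} if $W=\{i:b_i\in E\}$ for some subspace $E\ne\R^{1+d}$. Since the $b_i$ span $\R^{1+d}$, we have $|W|\le N-1$. For $d\ge2$ we even have $|W|\le N-2$, because the relations $b_i+b_{d+i}=b_j+b_{d+j}$ show that any $N-1$ of the $b_i$ span. A tuple $\mathbf j=(j_1,\dots,j_n)$ is \emph{independent} if $b_{j_1},\dots,b_{j_n}$ are linearly independent. For $n\le d$ their span defines a flat $W(\mathbf j)$, and $(\mathbf j,j)$ is independent for every $j\notin W(\mathbf j)$. The empty tuple has the empty flat.

Let $\tilde\sigma=\sigma$ on $\{\rho\ge m/2\}$, and $\tilde\sigma=\sigma_+$ elsewhere. For a flat $W$, let $\mathcal U_W(t,s)$ be the evolution operator of the linear system
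\begin{equation}\label{W}
D_iu_i=\tilde\sigma\Big(\frac1N\sum_{j\in W}u_j-u_i\Big),\qquad i\in W .
\end{equation}
This operator preserves positivity.

\begin{lemma}\label{planes}
Suppose that $|Q_i|\le K$ for all $i$, and that $\|\mathcal U_W(t,s)\|_{L^\infty\to L^\infty}\le Ke^{-\beta(t-s)}$ for all flats $W$ and all $t\ge s\ge0$. Then, for $0<\lambda'<\beta$,
\[
\sup_{t\ge0}e^{\lambda't}\|g(t)\|_\infty\le C\Xi,\qquad\text{where }\ \Xi=\|g(0)\|_\infty+\sup_{t\ge0}e^{\lambda't}\|g(t)\|_2 .
\]
Here $C$ also depends on $K$, $\beta$ and $\lambda'$.
\end{lemma}
\begin{proof}
Let $h_i=|g_i|$ and $\mathbf h=\sum_ih_i$, extended by zero to $t<0$. On $\{\rho<m/2\}$ we have $\zeta\ge m/2$ and $|Q_i-\tilde\sigma(\bar g-g_i)|\le C$. Hence, everywhere,
\begin{equation}\label{sub}
D_ih_i\le\tilde\sigma(\bar h-h_i)+C\zeta .
\end{equation}
Fix $t_1<\infty$, and put $\|\phi\|_*=\operatorname{ess\,sup}_{t\le t_1,\,x}e^{\lambda't}|\phi(t,x)|$. Convolution with a finite measure on $[0,T]\times\T^d$ is bounded for this norm, uniformly in $t_1$. Let $\ell_j$ be the measure with $\ell_j*\phi(t,x)=\int_0^1\phi(t-s,x-se_j)ds$. By \eqref{sub}, $D_jh_j\le C\mathbf h$. Integrate this from $t-s$ to $t$ along a characteristic, and average over $s\in[0,1]$. We get
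\begin{equation}\label{trans}
h_j\le C\,\ell_j*\mathbf h+\|g(0)\|_\infty\one_{[0,1]}(t).
\end{equation}

Let $W$ be a flat. Since $\zeta\le h_j$ for every $j\notin W$, the family $(h_i)_{i\in W}$ is a subsolution of \eqref{W} with the source $C\sum_{j\notin W}h_j$. Apply Duhamel's formula on $[t-T,t]$, where $t\ge T$. In the source term, discard the loss $-\tilde\sigma u_i$, bound the gain using $\tilde\sigma\le\sigma_+$, and expand in a Dyson series. This gives
\[
\sum_{i\in W}h_i(t)\le Ce^{-\beta T}\|\mathbf h(t-T)\|_{L^\infty}+\Big(\Gamma_T*\sum_{j\notin W}h_j\Big)(t).
\]
Here $\Gamma_T$ is the restriction of $C\sum_{l\ge1}\sigma_+^{l-1}\mathcal L^{*l}$ to $[0,T]\times\T^d$, and $\mathcal L$ is the sum over $i\in W$ of the measures $ds$ on the rays $\{sb_i:s\ge0\}$. The mass of $\Gamma_T$ is at most $C\sum_l\sigma_+^{l-1}(NT)^l/l!<\infty$. For $t<T$ we simply use $\mathbf h\le N\|g(0)\|_\infty$. Together with \eqref{trans}, and with $\delta_0$ the Dirac mass at the origin, we obtain
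\begin{equation}\label{rec}
\mathbf h\le C(\delta_0+\Gamma_T)*\sum_{j\notin W}\ell_j*\mathbf h+r,\qquad
\|r\|_*\le Ce^{-(\beta-\lambda')T}\|\mathbf h\|_*+C_T\|g(0)\|_\infty .
\end{equation}

Let $A_n$ be the maximum of $\|\ell_{j_1}*\dots*\ell_{j_n}*\mathbf h\|_*$ over all independent $n$-tuples. In particular $A_0=\|\mathbf h\|_*<\infty$. For $n\le d$, convolve \eqref{rec}, written for $W=W(\mathbf j)$, with $\ell_{j_1}*\dots*\ell_{j_n}$. Convolutions commute. So, choosing $T$ large, we find for every $\varepsilon>0$
\[
A_n\le\varepsilon A_0+C_\varepsilon\big(A_{n+1}+\|g(0)\|_\infty\big).
\]
For $n=d+1$ the measure $\ell_{j_1}*\dots*\ell_{j_n}$ has a bounded density, so $A_{d+1}\le C\Xi$. By downward induction on $n$, for every $\varepsilon>0$ there is $C_\varepsilon$ with $A_n\le\varepsilon A_0+C_\varepsilon\Xi$. Take $n=0$ and $\varepsilon=1/2$, and let $t_1\to\infty$.
\end{proof}

In case (b) of Theorem \ref{unif}, the collision term need not be bounded. We first show that vacuum disappears.

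\begin{lemma}\label{fill}
Under assumption (b) there are $T,\delta>0$ such that $f_i(t)\ge\delta$ for all $i$, all $t\ge T$ and all $f\in\mathcal S$.
\end{lemma}
\begin{proof}
By (b) and \eqref{adm}, we have $C^{-1}\rho^{-1}\le\sigma\le C\rho^{-\nu}$ wherever $\rho>0$. In particular,
\begin{equation}\label{loss}
D_if_i\ge-Cf_i^{1-\nu}\quad\text{where }f_i>0 .
\end{equation}
Let $P\ge1$ and $\varepsilon>0$, and put $F_i=f_i+\varepsilon$ and $F_{\max}=\max_iF_i$. We claim that, for every non-empty $W\subset\{1,\dots,N\}$,
\begin{equation}\label{neg}
\sum_{i\in W}D_iF_i^{-P}\le-c_1\sum_{i\in W}F_i^{-P-1}+CF_{\max}^{-P-1}+C\sum_{j\notin W}f_j^{-P-\nu},
\end{equation}
with $c_1,C>0$ independent of $\varepsilon$.

The left side equals $-\frac{P\sigma}N\sum_{i\in W}\sum_jF_i^{-P-1}(f_j-f_i)$. A term with $j\notin W$ and $f_j<f_i$ is at most $Cf_i^{-P-\nu}\le Cf_j^{-P-\nu}$. Combine the terms $(i,j)$ and $(j,i)$ when both indices are in $W$. Then all remaining contributions are non-positive. Let $i$ minimize $f_i$ over $W$, and let $j$ maximize $f_j$ over all indices. If $F_j\ge4F_i$, then $\sigma(f_j-f_i)\ge\frac34\sigma f_j\ge C^{-1}$. This pair then contributes at most
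\[
-\frac{P\sigma}N(f_j-f_i)\big(F_i^{-P-1}-F_j^{-P-1}\big)\le-C^{-1}F_i^{-P-1}.
\]
If $F_j<4F_i$, then $F_i^{-P-1}\le4^{P+1}F_{\max}^{-P-1}$. This proves \eqref{neg}.

\emph{Step 1: negative moments.} We show that for each $P$ there are $T,C$ such that
\begin{equation}\label{mom}
\int_t^{t+1}\!\!\int_{\T^d}\sum_if_i^{-P-1}dxds\le C\qquad(t\ge T).
\end{equation}
Since $f_i\le M$, we may assume $P$ so large that $q=P+1-\nu$ satisfies $r:=q(1+1/d)/(P+1)>1$. Start at a time $t_0$, which we relabel as $0$. Let $\varepsilon$ now depend on time:
\[
\varepsilon(t)=\varepsilon_0+(1-t/T_1)_+,\qquad0<\varepsilon_0<1,\qquad T_1=\max(1,2P/c_1).
\]
This adds at most $\frac{c_1}2\sum_iF_i^{-P-1}$ to the right side of \eqref{neg}. For $t\le T_1+1$ put $J(t)=\int_0^t\int\sum_iF_i^{-P-1}$. Since $F_i(0)\ge1$, inequality \eqref{neg} with $W=\{1,\dots,N\}$ gives
\begin{equation}\label{J}
J(t)\le C+C\int_0^t\!\!\int_{\T^d}F_{\max}^{-P-1}dxds .
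\end{equation}
The function $V_i=\max(f_i,\varepsilon(t))$ satisfies $V_i\le F_i\le2V_i$. By \eqref{loss}, $D_iV_i^{-q}\le CV_i^{-q-\nu}=CV_i^{-P-1}$. So for $s\le t$ we have $F_i^{-q}(s,x)\le\Phi_i(x-se_i)$, where
\[
\Phi_i(y)=1+C\int_0^tF_i^{-P-1}(\tau,y+\tau e_i)d\tau,\qquad\|\Phi_i\|_{L^1}\le1+CJ(t).
\]
Lemma \ref{LW} yields $\int_0^t\int F_{\max}^{-r(P+1)}\le C(1+J(t))^{1+1/d}$.

By Theorem \ref{main}, the subset of $[0,T_1+1]\times\T^d$ on which $\max_if_i<m/2$ has measure at most $Ce^{-2\lambda t_0}$. Outside this set the integrand in \eqref{J} is bounded. H\"older's inequality on this set therefore gives
\[
J(t)\le C_1+C_2e^{-2\lambda(1-1/r)t_0}(1+J(t))^2,
\]
with $C_1,C_2$ independent of $t_0$ and $\varepsilon_0$. The function $J$ is continuous and $J(0)=0$. Hence $J(T_1+1)\le C_1+1$ for all sufficiently large $t_0$. On $[T_1,T_1+1]$ we have $\varepsilon=\varepsilon_0$, and letting $\varepsilon_0\to0$ gives \eqref{mom}.

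\emph{Step 2: descent.} Let $u=1/\min_if_i$. For $\mathbf j=(j_1,\dots,j_n)$, $R\ge1$ and $X=(t,x)$, put
\[
I_{\mathbf j,R}\phi(X)=\int_{[-R,R]^n}\phi\Big(X-\sum_ls_lb_{j_l}\Big)ds .
\]
Let $(\mathrm P_n)$ be the following statement: for all $P,R\ge1$ there are $T,C$ such that $I_{\mathbf j,R}u^P\le C$ a.e.\ on $\{t\ge T\}$, for all independent $n$-tuples $\mathbf j$. Step 1 gives $(\mathrm P_{d+1})$, and $(\mathrm P_0)$ is the assertion of the lemma. Assume $(\mathrm P_{n+1})$. Fix an independent $n$-tuple $\mathbf j$, and let $W=W(\mathbf j)$.

Let $j\notin W$. By \eqref{loss}, $f_j^\nu(X-sb_j)\le f_j^\nu(X)+Cs$. Raise this to the power $-1-P/\nu$ and integrate over $s\in[0,1]$. We get
\[
f_j^{-P}(X)\le C+C\int_0^1u^{P+\nu}(X-sb_j)ds .
\]
So $(\mathrm P_{n+1})$ bounds $I_{\mathbf j,R}f_j^{-P}$ at large times, for all $P$ and $R$. If $n=0$, then $W$ is empty and we are done.

If $n\ge1$, take a smooth $\psi:\R^n\to[0,1]$ which equals $1$ on $[-R,R]^n$ and is supported in $[-R-1,R+1]^n$. Evaluate \eqref{neg}, with constant $\varepsilon$, at $X-\sum_ls_lb_{j_l}$, and integrate against $\psi(s)^{P+1}ds$. For $j\notin W$ we have $F_{\max}^{-P-1}\le Cf_j^{-P-\nu}$. So the last two terms in \eqref{neg} have bounded integrals, by what we just proved. For $i\in W$, the vector $b_i$ is a linear combination of the $b_{j_l}$, so we may integrate $D_i$ by parts in $s$. This is valid for a.e.\ $X$, because convolution commutes with derivatives. We obtain
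\[
c_1\sum_{i\in W}\int\psi^{P+1}F_i^{-P-1}ds\le C\sum_{i\in W}\int\psi^PF_i^{-P}ds+C .
\]
By Young's inequality the left side is bounded independently of $\varepsilon$. Letting $\varepsilon\to0$, we bound $I_{\mathbf j,R}f_i^{-P-1}$ for $i\in W$. This proves $(\mathrm P_n)$.
\end{proof}

\subsection{Proofs}
\begin{proof}[\textbf{Proof of Theorem \ref{unif}}]
The norm $\|g(t)\|_\infty$ is non-increasing. So we may start from any later time which does not depend on $f\in\mathcal S$. In case (a), $Q_i$ is bounded. In case (b) it is bounded after the time $T$ of Lemma \ref{fill}.

Let $u$ solve \eqref{W}, with $0\le u_i\le1$ at time $s$. Then $0\le u_i\le1$ at later times, so $D_iu_i\le\tilde\sigma(1-1/N-u_i)$. Since $\tilde\sigma\ge\sigma_-a$, condition (G1) gives
\[
u_i(s+1)\le1-\frac1N\big(1-e^{-\sigma_-a_0}\big).
\]
Thus the hypothesis of Lemma \ref{planes} holds with some $\beta>0$. That lemma and Theorem \ref{main} prove the first claim, for any $\lambda'<\min(\beta,\lambda)$.

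Now assume the setting of Theorem \ref{expl}, and fix $0<\sigma_*<Nk_\infty$. By the first claim and \eqref{Hol}, we have $\tilde\sigma\ge\sigma_*$ after a time independent of $f$. From then on, the function $\exp(-\sigma_*(1-|W|/N)t)$ is a supersolution of \eqref{W}. So Lemma \ref{planes} applies with $\beta=\sigma_*/d$ for $d\ge2$, and with $\beta=\sigma_*/2$ for $d=1$. These values can be made arbitrarily close to $2k_\infty$ and $k_\infty$, respectively. We have $\mu<2k_\infty$ for $d\ge2$. For $d=1$ we have $\mu\le k_\infty$, with strict inequality when $k_\infty>2\pi$. Lemma \ref{planes} and Theorem \ref{expl} give the second claim.
\end{proof}

\section{Conclusion and Outlook}
For bounded solutions of \eqref{Eq} we have shown the following, in every dimension.
\begin{enumerate}
\item[(a)] Exponential decay in $L^2$ requires no lower bound on the data and no condition on $k$ near vacuum. For $k=a(x)k_0(f)$ it holds uniformly if and only if $a$ satisfies (G1) and (G2); see Theorems \ref{main} and \ref{nec}.
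\item[(b)] If $k$ is H\"older continuous at the equilibrium, the optimal rate for large data is that of the linearized equation. It is explicit when $k$ does not depend on $x$; see Theorems \ref{opt} and \ref{expl}.
\item[(c)] For $k=\rho^\alpha$ with any $\alpha\in\R$, the convergence is also exponential in $L^\infty$; see Theorem \ref{unif}.
\end{enumerate}

Some questions are left open. We have not proved existence for $k=\rho^\alpha$ with $\alpha<-1$ when the data contain vacuum. Theorem \ref{unif} does not cover arbitrary singularities at vacuum, nor singularities stronger than $\rho^{-1}$ combined with a degenerate weight. Remark \ref{remM} shows that the prefactor $\Lambda$ must depend on $M$ when $\alpha<0$, and we have not determined for which $\alpha>0$ this dependence can be removed. Finally, the maximum principle is used throughout. Models with several conservation laws, such as the Broadwell model, would need further ideas.

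\end{document}
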